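\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Alt{\textup{Alt}}
\def\Perm{\textup{Perm}}
\def\ASL{\textup{ASL}}
\def\SL{\textup{SL}}
\def\Sp{\textup{S}}
\def\hs{\textup{h}}
\def\vs{\textup{v}}
\def\dist{\textup{dist}}
\def\Ent{\mathbf H}
\def\Ex{\mathbb E}
\def\eps{\varepsilon}

\begin{document}
\title[Degree bounds for permutations of affine planes]{Sharp degree bounds for permutations of affine planes over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Let $K$ be a field with $q=p^\nu$ elements. Borisov, Gabber, and Vasiu showed that the degree needed to induce all even permutations of $K^2$ by polynomial automorphisms is $q^{cq}$, with $c$ asymptotically between $2$ and $18$. We prove that $c\to 2$ when $\nu\to\infty$, and so in every fixed characteristic. For arbitrary $q$ we lower $18$ to $4(1-e^{-1})<2.53$, and we prove that $2$ is the correct constant for almost all permutations. For unordered subsets we show that degree $e^{O(q\ln\ln q)}$ suffices, which corrects a lower bound stated by the same authors.

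\section*{Preface}

Let $K$ be a finite field with $q=p^\nu$ elements, $p$ a prime. Maubach \cite{Mau} proved that every even permutation of $K^2$ is induced by a tame automorphism of the plane. For even $q$ this also follows from the work of Even and Goldreich \cite{EG} on Feistel ciphers. Borisov, Gabber, and Vasiu \cite{BGV} made the result quantitative. For the degree $\pi_{2,m}(K)$ needed to move any $m$-tuple of distinct points to any other, they proved
\begin{equation}\label{EQ1}
2\le\liminf_{q\to\infty}\frac{\ln\pi_{2,q^2-2}(K)}{q\ln q}\le\limsup_{q\to\infty}\frac{\ln\pi_{2,q^2-2}(K)}{q\ln q}\le 18.
\end{equation}
Their upper bound drops to $13.5$ for prime fields and for $p=3$, and to $\frac{27p}{2(p-1)}$ for fixed $p\ge5$. We know of no better bounds. The existence and the values of the limits are asked for in \cite{BGV}, Subsect.\ 32.3, Problem 3.

We show that the limit is $2$ along every sequence of fields with $\nu\to\infty$. In particular, the lower limit in (\ref{EQ1}) equals $2$. When $\nu$ stays bounded we do not determine the limit. There we obtain the constant $2$ for almost all permutations, but only $4(1-e^{-1})=2.5284\ldots$ for all of them.

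The lower bound $2$ comes from counting. To match it, a long product of triangular automorphisms has to retain nearly all the information contained in its factors. We achieve this by an entropy argument, after inserting a bounded number of permutations of negligible cost into the product.

Several ingredients are borrowed. The use of commutators of shears, the separation of coordinates in Lemma \ref{L2}, and the count in Section \ref{S9} follow \cite{BGV}. Section \ref{S3} combines Bene\v s networks \cite{Be} with Lupanov's device of tabulating all short patterns \cite{Lu}. Section \ref{S5} uses the pinning argument of Montanari \cite{Mo} and Raghavendra--Tan \cite{RT}, Nisan and Zuckerman's idea of drawing repeatedly on one random source \cite{NZ}, Marton's coupling \cite{Mar}, and Maurey's martingale \cite{Mr}.

\section{Introduction}\label{S1}

Let $\ell(a)$ be the degree of an automorphism $a$ of $\mathbb A^2_K$. All such automorphisms are tame \cite{vdK}, and we have $\ell(a^{-1})=\ell(a)$ and $\ell(ab)\le\ell(a)\ell(b)$. We keep the following notation of \cite{BGV}.

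For $1\le m\le q^2$, let $\pi_{2,m}(K)$ be the least $D$ such that any $m$-tuple of distinct points of $K^2$ is taken to any other by an automorphism of degree at most $D$. Let $\upsilon_{2,m}(K)$ be the analogous number for subsets with $m$ elements. Allowing only automorphisms of Jacobian determinant $1$ gives $\pi^{\Sp}_{2,m}(K)\ge\pi_{2,m}(K)$ and $\upsilon^{\Sp}_{2,m}(K)\ge\upsilon_{2,m}(K)$. For $\sigma\in\Alt(K^2)$, let $\ell_{2,K}(\sigma)$ be the least degree of an automorphism inducing $\sigma$.

The {\it row} $y$ is $K\times\{y\}$ and the {\it column} $x$ is $\{x\}\times K$. A {\it shear} is a permutation of one of the forms
$$\hs_f(x,y):=(x+f(y),y),\qquad \vs_f(x,y):=(x,y+f(x)),$$
where $f:K\to K$ is any function. For $q\ge3$ shears are even. Let $\lambda(\sigma)$ be the least number of shears with product $\sigma$. By interpolation, $\sigma$ is induced by an automorphism of Jacobian determinant $1$ and degree at most $q^{\lambda(\sigma)}$.

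\begin{theorem}\label{T1}
Let $q=p^\nu$ tend to infinity.

\medskip
{\bf (1)} If $\nu\to\infty$, then uniformly for $1\le m\le q^2-2$ both $\ln\pi_{2,m}(K)$ and $\ln\pi^{\Sp}_{2,m}(K)$ are equal to
$$\Bigl(\frac{2m}{q^2}+o(1)\Bigr)q\ln q.$$

{\bf (2)} With no condition on $\nu$, each $\sigma\in\Alt(K^2)$ has $\lambda(\sigma)\le\bigl(4(1-e^{-1})+o(1)\bigr)q$, and
$$2-o(1)\le\frac{\ln\pi_{2,q^2-2}(K)}{q\ln q}\le\frac{\ln\pi^{\Sp}_{2,q^2-2}(K)}{q\ln q}\le4(1-e^{-1})+o(1).$$

{\bf (3)} With no condition on $\nu$, for each $\eps>0$ all but a fraction $o(1)$ of the $\sigma\in\Alt(K^2)$ satisfy
$$(2-\eps)q\le\log_q\ell_{2,K}(\sigma)\le\lambda(\sigma)\le(2+\eps)q.$$
\end{theorem}

For odd $q$, automorphisms of Jacobian determinant $1$ induce even permutations, while multiplying one coordinate by a generator of $K^*$ gives an odd one. Hence $\pi_{2,q^2-2}(K)\le\pi_{2,q^2}(K)\le\pi^{\Sp}_{2,q^2-2}(K)$, and parts (1) and (2) apply to $\pi_{2,q^2}(K)$ too.

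\begin{theorem}\label{T2}
As $q\to\infty$ we have
$$(\ln2-o(1))q\le\ln\upsilon_{2,\lfloor q^2/2\rfloor}(K)\le\max_m\ln\upsilon^{\Sp}_{2,m}(K)=O(q\ln\ln q).$$
\end{theorem}

Thus the four limits involving $\upsilon$ and $\upsilon^{\Sp}$ in the problem quoted above are $0$. This contradicts the bound $\ln\upsilon_{2,\lfloor q^2/2\rfloor}(K)>(2-\eps)q\ln q$ stated in \cite{BGV}, Sect.\ 30. In the counting estimate used there, the terms of order $q^2\ln q$ cancel at $m=\lfloor q^2/2\rfloor$, and the estimate gives only the lower bound of Theorem \ref{T2}.

Sections \ref{S2} and \ref{S3} introduce a norm on permutations and exhibit permutations of norm $o(q)$. Section \ref{S4} builds products of shears whose parameters can be read from their values. Section \ref{S5} contains the entropy argument. Sections \ref{S6}, \ref{S7}, and \ref{S8} prove the upper bounds in parts (3), (2), and (1) of Theorem \ref{T1} (respectively). Section \ref{S9} supplies the lower bounds and completes the proofs. Section \ref{S10} states what is left open.

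Throughout, $q$ is large. For $X\subset K^2$ we identify $\Perm(X)$ with the group of permutations of $K^2$ supported in $X$. We write $[u,v]:=uvu^{-1}v^{-1}$.

\section{Products of shears: basic properties}\label{S2}

The special affine group $\ASL_2(K)$ is $2$-transitive on $K^2$, and each of its elements is a product of at most six shears.

\begin{lemma}\label{L1}
Let $a,c\in K^*$ and let $A,B\subset K$ satisfy $A\cap(A+a)=B\cap(B+c)=\emptyset$. The product of the disjoint $3$-cycles $\bigl(P\;\;P+(a,0)\;\;P+(0,c)\bigr)$ with $P\in A\times B$ is a product of four shears.
\end{lemma}

\begin{proof}
Let $h:=\hs_{a1_B}$ and $v:=\vs_{c1_A}$. For $P\in A\times B$, the points $P$, $P-(0,c)$, $P-(a,0)$ go to $P+(0,c)$, $P+(a,0)$, $P$ under $hv$, and to $P+(a,0)$, $P$, $P+(0,c)$ under $vh$. Elsewhere $hv$ and $vh$ agree. So the product in question is $[h,v]$.
\end{proof}

\begin{lemma}\label{L2}
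There is an absolute constant $C_0\ge1$ such that $\lambda(\sigma)\le C_0(m/q+1)$ for each even permutation $\sigma$ that moves at most $m$ points.
\end{lemma}

\begin{proof}
Consider a tuple of $t\le q/2$ distinct points. One of the $q+1$ directions is determined by at most $t^2/q$ ordered pairs of them, and we make it horizontal using $\SL_2(K)$. The numbers $n_1\ge n_2\ge\cdots$ of points in the rows then satisfy
$$n_j\sum_{i<j}n_i\le\sum_in_i^2\le t+t^2/q<q.$$
So we can translate the rows one after another so that all first coordinates become distinct. A vertical shear now gives the points prescribed distinct second coordinates, and a horizontal shear moves them to the column $0$. Thus $O(1)$ shears take any such tuple to any other of the same length. By Lemma \ref{L1} with $|A|=1$ and conjugation, any product of at most $q/6$ disjoint $3$-cycles has $\lambda=O(1)$. This proves the lemma when $\sigma^3=1$.

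In general $\sigma$ is a product of two elements of order at most $2$ supported in its support. If both are odd, we split a transposition off each; the product of these transpositions is a product of at most two $3$-cycles. As $(1\,2)(3\,4)=(1\,2\,3)(2\,3\,4)$, an even involution is a product of two elements of order $3$ with no larger support. The lemma follows.
\end{proof}

Let $\dist(\sigma,\sigma')$ be the number of points at which $\sigma$ and $\sigma'$ differ. We define the {\it norm} of $\sigma\in\Perm(K^2)$ by
$$\|\sigma\|:=\min_{w\in\Alt(K^2)}\bigl(\lambda(w)+C_0\,\dist(w,\sigma)/q\bigr).$$
It is subadditive and invariant under inversion. Changing $\sigma$ at $m$ points changes $\|\sigma\|$ by at most $C_0m/q$. By Lemma \ref{L2},
\begin{equation}\label{EQ2}
\lambda(\sigma)\le\|\sigma\|+C_0\qquad\text{for }\sigma\in\Alt(K^2).
\end{equation}

We also need a variance bound. Let $B\subset K^2$, let $\phi:K^2\to\mathbb R$ have sum $0$, and let $g$ be uniform in $\ASL_2(K)$. By $2$-transitivity $\Ex\,\phi(gP)\phi(gQ)\le0$ for $P\ne Q$, so
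\begin{equation}\label{EQ3}
\Ex\Bigl(\sum_{P\in gB}\phi(P)\Bigr)^2\le\frac{|B|}{q^2}\sum_{P\in K^2}\phi(P)^2.
\end{equation}

\section{Permutations of small norm}\label{S3}

All implied constants in this section are absolute. For $c\in K^*$, a {\it $c$-switch} is a possibly empty product of disjoint transpositions $(y\;\;y+c)$ of $K$.

\begin{lemma}\label{L3}
For each integer $b\in[2,q]$ there are a partition $\mathcal P_b$ of $K$ into parts of size at least $b$ and elements $c_1,\ldots,c_t\in K^*$, with $t=O(\ln b)$, such that every permutation preserving all parts is a product $\theta_1\cdots\theta_t$ in which $\theta_i$ is a $c_i$-switch.
\end{lemma}

\begin{proof}
Let $\pi$ permute $\{0,\ldots,l-1\}\subset\mathbb F_p$. Join $2j$ to $2j+1$, and $\pi^{-1}(2j)$ to $\pi^{-1}(2j+1)$, whenever $2j+1<l$. The resulting multigraph consists of even cycles and, for odd $l$, one path of even length from $l-1$ to $\pi^{-1}(l-1)$. Color it properly by $0$ and $1$, giving color $0$ to the ends of the path. One $1$-switch sends the points of color $0$ to the even numbers, and another does the same for their images under $\pi$. So, up to a $1$-switch on each side, $\pi$ preserves parity. Repeating this on the even and on the odd numbers, we write $\pi$ using switches with differences $1,2,4,\ldots,4,2,1$, all less than $l$.

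If $b\le p$, we cut each coset of $\mathbb F_p$ into intervals with lengths in $[b,2b)$ and treat them simultaneously. If $b>p$, we take the cosets of a subgroup $\mathbb F_p^i$ with $b\le p^i\le b^2$. By K\"onig's edge coloring theorem, a permutation of a product of two sets has three factors, of which the outer ones change only the first coordinate and the middle one only the second. So a permutation of $\mathbb F_p^i$ has $2i-1$ factors that each change one prescribed coordinate. Each factor needs $O(\ln p)$ switches.
\end{proof}

\begin{proposition}\label{PR1}
Let $\sigma(x,y)=(x,\sigma_x(y))$, where each $\sigma_x$ induces an even permutation of each part of $\mathcal P_b$. If there are at most $d$ distinct $\sigma_x$, then
$$\lambda(\sigma)=O\bigl((d/\ln q+q^{9/10})\ln b\bigr).$$
\end{proposition}

\begin{proof}
Fix distinct $a,a'\in K^*$. Greedy coloring splits $K$ into at most seven sets $A$ such that $A$, $A+a$, $A+a'$ are disjoint. So we may assume that $\sigma_x=1$ outside one such set $A$. Every even permutation is a commutator in the symmetric group \cite{Or}. Hence $\sigma_x=[\alpha_x,\beta_x]$, where $\alpha_x,\beta_x$ preserve the parts and depend only on $\sigma_x$. For all $x\in A$, let $\alpha$ act by $\alpha_x$ on the columns $x$ and $x+a$, and let $\beta$ act by $\beta_x$ on the columns $x$ and $x+a'$. Then $\sigma=[\alpha,\beta]$, and by symmetry it is enough to treat $\alpha$.

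Order $A$ so that equal $\sigma_x$ are consecutive. Cut it into $O(d/\ln q+q^{9/10})$ sets $J$, each with $|J|\le q^{1/10}$ and with at most $\frac12\log_2q$ distinct $\sigma_x$. For each $c\in K^*$, the set $K$ splits into at most three sets $B$ with $B\cap(B+c)=\emptyset$. Fix $J$, $c$, and $B$, and call $\{x,x+a\}\times\{y,y+c\}$ a {\it square} if $(x,y)\in J\times B$. Suppose we are given sets $J_y\subset J$ for $y\in B$, at most $\sqrt q$ of them distinct, and call the square {\it selected} if $x\in J_y$. By Lemma \ref{L3} it suffices to realize, with $O(1)$ shears, the permutation that exchanges the two rows of each selected square and fixes all other points.

For each distinct set $I$ among the $J_y$, choose $t_I\in K$ so that the sets $t_I+(J\cup(J+a))$ are disjoint. A greedy choice works since $4q^{1/5}\sqrt q<q$. Let $u_0$ be given by Lemma \ref{L1} for $\bigcup_I(t_I+I)$ and $B$. Let $h$ be the shear that translates the rows $y$ and $y+c$ by $t_{J_y}$ for each $y\in B$. Then $u:=h^{-1}u_0h$ acts by one fixed $3$-cycle $\zeta$ on the selected squares and trivially on the other squares.

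Each involution of $A_4$ equals $[\zeta',\zeta]$ for some $3$-cycle $\zeta'$. We choose $\zeta'$ so as to get the exchange of rows. Lemma \ref{L1}, applied at a suitable corner and inverted if needed, gives a permutation $u'$ that acts by $\zeta'$ on all squares and trivially elsewhere. The required permutation is $[u',u]$, a product of $20$ shears.
\end{proof}

Let $\mathcal B_b$ be the partition of $K^2$ into the {\it blocks} $\{x\}\times I$ with $x\in K$ and $I\in\mathcal P_b$.

\begin{corollary}\label{C1}
{\bf (1)} If $\sigma$ acts on some columns by one and the same permutation of $K$ and fixes the other columns pointwise, then $\|\sigma\|=O(q^{9/10}\ln q)$. The same is true for rows.

\smallskip
{\bf (2)} Let $\ln q\le b\le q$ and $g\in\ASL_2(K)$. If $\sigma$ keeps all but $m$ points in their blocks of $g\mathcal B_b$, then $\|\sigma\|=O(q\ln b/\ln q+m/q)$.

\smallskip
{\bf (3)} Let $\chi,\chi':K^2\to\{1,\ldots,L\}$ satisfy $|\chi^{-1}(j)|=|\chi'^{-1}(j)|$ for all $j$. There is a permutation $\sigma$ with $\chi'\circ\sigma=\chi$ that fixes all points where $\chi=\chi'$ and has $\|\sigma\|=O\bigl(q\ln(L\ln q)/\ln q\bigr)$.

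\smallskip
{\bf (4)} If $Y\subset K^2$ and $|Y|$ is the square of a prime, then $\Perm(Y)$ has a $2$-transitive subgroup whose elements all have norm $O(q\ln\ln q/\ln q)$.
\end{corollary}

\begin{proof}
For part (1), change $\sigma$ at $O(q)$ points to make it even on each column, and apply Proposition \ref{PR1} with $b=q$ and $d=2$.

For part (2), conjugate by $g$, and change $\sigma$ at $m+2q^2/b$ points or fewer so that it induces an even permutation of each block. Then apply Proposition \ref{PR1} with $d=q$.

For part (3), let $b:=\lceil L(\ln q)^2\rceil$. If $b>q$, the trivial bound $\|\sigma\|\le C_0q$ is enough. Otherwise let $\phi_j:=1_{\chi=j}-1_{\chi'=j}$, so that $\sum_j\sum_P\phi_j(P)^2\le2q^2$. By (\ref{EQ3}) and the Cauchy--Schwarz inequality, some $g$ satisfies
$$\sum_{B\in\mathcal B_b}\sum_j\Bigl|\sum_{P\in gB}\phi_j(P)\Bigr|\le\sum_{B\in\mathcal B_b}\sqrt{2L|B|}\le q^2\sqrt{2L/b}\le\frac{2q^2}{\ln q}.$$
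For each $j$, let $\sigma$ map $\{\phi_j=1\}$ onto $\{\phi_j=-1\}$, staying inside the blocks of $g\mathcal B_b$ as often as possible. At most $2q^2/\ln q$ points change block, so part (2) applies.

For part (4), let $|Y|=l^2$. By part (3) we may assume that $Y=I\times I$ with $I\subset K$, and we identify the set $I$ with $\mathbb F_l$. By expanding the translations in base $2$, we write a shear of $\mathbb F_l^2$ as a product of $O(\ln q)$ permutations of the kind in part (1). Hence $\ASL_2(\mathbb F_l)$ has the required property.
\end{proof}

\section{Products of shears with readable keys}\label{S4}

Identify the additive group $K$ with $\mathbb F_p^\nu$. A {\it box} is a set $\mathbb F_p^i\times\{0,\ldots,l-1\}\times\{0\}^{\nu-i-1}$ with $0\le i<\nu$ and $1\le l\le p$. Boxes are nested, and for $2\le t\le q$ some box has size in $[t/2,t]$. If $E\subset S$ are boxes and $D:=E-E$, then $|D|\le2|E|$ and $|D+D|\le4|E|$, and at most $4|E|$ elements $x\in S$ have $x+D+D\not\subset S$.

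Fix $\eps\in(0,\frac14]$, $\rho>0$, and a positive integer $R$. Let $S$ be a box of size $s\ge\rho q$. Choose a box $E$ with
$$\frac{\eps s}{8(R+1)}\le|E|\le\frac{\eps s}{4(R+1)},$$
and put $D:=E-E$ and $T:=|E|-1$. Thus $T\le\eps q$ and $q/T$ is bounded. Choose greedily $x_1,\ldots,x_R$ with $x_r+D\subset S$ and $x_r-x_{r'}\notin D$ for $r\ne r'$. Put
$$N:=\bigcup_r(x_r+D),\qquad S':=\{x\in K\setminus N\mid x-E\subset S\}.$$
Let $z_0:=z_{T+1}:=0$, and choose greedily $z_1,\ldots,z_T\in E$ so that the differences $z_t-z_{t-1}$ with $1\le t\le T$ are distinct.

\begin{definition}\label{D1}
A key is a bijection $\{1,\ldots,T\}\to E\setminus\{0\}$. A stage is a permutation
\begin{equation}\label{EQ4}
w=\vs_{d_{T+1}-d_T}\hs_{c_{T+1}-c_T}\cdots\vs_{d_1-d_0}\hs_{c_1-c_0},
\end{equation}
where the functions $c_t,d_t:K\to E$ vanish for $t\in\{0,T+1\}$ and are given for $1\le t\le T$ by the following rules.

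\medskip
{\bf (1)} For all $r$ we have $d_t(x_r)=z_t$ and $c_t(x_r)=z_{T+1-t}$.

\smallskip
{\bf (2)} For $y\notin N$ the map $t\mapsto c_t(y)$ is an arbitrary key, the key of the row $y$. For $x\in S'$ the map $t\mapsto d_t(x)$ is an arbitrary key, the key of the column $x$.

\smallskip
{\bf (3)} All other values are $0$.
\end{definition}

We call a row or column {\it readable} if it has a key and, for each $u\in E\setminus\{0\}$, there are $R$ points $P\in S\times K$, independent of all keys, such that each single value $w(P)$ determines the $t$ at which this key equals $u$.

\begin{lemma}\label{L4}
{\bf (1)} Each stage is supported in $S\times K$. If several stages with the same row keys are transported to disjoint horizontal translates of $S\times K$, then their product has $\lambda\le2T+2$.

\smallskip
{\bf (2)} At least $(1-\eps)q$ rows and $(1-\eps)s$ columns are readable.
\end{lemma}

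\begin{proof}
The stage (\ref{EQ4}) is the product of the permutations $\hs_{c_t}^{-1}\vs_{d_t-d_{t-1}}\hs_{c_t}$ for $t=T+1,\ldots,1$, and each of these is supported in $S\times K$. Horizontal translations commute with $\hs_{c_t}$, and permutations with disjoint supports commute. So the product in part (1) is given by (\ref{EQ4}) with $d_t$ replaced by the sum of the translated functions. This proves part (1).

Let $y$ be such that $(y+D)\cap N=\emptyset$; this excludes at most $4R|E|\le\eps q$ rows. We follow the point $(x_r-u,y)$. While it remains in the row $y$, the $t$-th vertical shear finds it in the column $x_r-u+c_t(y)$. The only column in $x_r+D$ that is ever translated is $x_r$. So the point stays in its row until the time $t$ with $c_t(y)=u$, when it passes to the row $y':=y+z_t-z_{t-1}$, which also has a key. At each later time $t'$ its column is $x_r+c_{t'}(y')-c_t(y')\in(x_r+D)\setminus\{x_r\}$. It therefore ends in the row $y'$, and $y'$ determines $t$.

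Similarly, let $x\in S$ satisfy $x+D\subset S'$; this excludes at most $4(R+1)|E|\le\eps s$ columns. The point $(x,x_r-u)$ ends in the column $x+z_{T-t}-z_{T+1-t}$, where $d_t(x)=u$. Again this determines $t$, which proves part (2).
\end{proof}

\section{Entropy of products of random permutations}\label{S5}

Fix $\eps\in(0,\frac14]$, $\rho>0$, and a positive integer $k$. Let $X\subset K^2$ have $n\ge\rho q^2$ points. In this section, how large $q$ has to be depends only on the fixed parameters. We write $\Ent$ for Shannon entropy, with natural logarithms.

\begin{definition}\label{D2}
A random tuple $w=(w_1,\ldots,w_k)\in\Perm(X)^k$ is $(\eps,\gamma)$-legible if, for all but a fraction $\gamma$ of the tuples $(Z_1,\ldots,Z_k)$ of $\lceil\gamma n\rceil$-element subsets of $X$, each value of $(w_i|_{Z_i})_{i}$ has probability at most $n^{-(1+\eps)n}$.
\end{definition}

We study products
\begin{equation}\label{EQ5}
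\tau_kw_k\tau_{k-1}\cdots\tau_1w_1\tau_0\qquad\text{with }\tau_0,\ldots,\tau_k\in\Perm(X).
\end{equation}

\begin{proposition}\label{PR2}
Fix $\delta\in(0,\frac1{16}]$, let $\gamma:=\eps\delta/20$, and let $w$ be $(\eps,\gamma)$-legible. There are random $\tau_0,\ldots,\tau_k$, depending on $w$ and uniformly of norm $o(q)$, such that the product $W$ in (\ref{EQ5}) has $\Ent(W)\ge(1-4\delta)n\ln n$.
\end{proposition}

\begin{proof}
{\bf Step 1: the construction.} Let $r:=\lceil k/\delta\rceil$ and $\theta:=\eps\delta/(4kr)$. By Bertrand's postulate some $m\in[\theta n/4,\theta n]$ is the square of a prime. The number $L:=\lfloor(1-\delta)n/m\rfloor$ is bounded. Fix disjoint $m$-element sets $X_1,\ldots,X_L\subset X$, and subgroups $\Gamma_j$ of $\Perm(X_j)$ as in Corollary \ref{C1}(4).

To disjoint $m$-element sets $Y_1,\ldots,Y_L\subset X$ we attach a permutation $\psi(Y_1,\ldots,Y_L):=\psi_L\cdots\psi_1$ of norm $o(q)$. Here $\psi_j$ is chosen by a fixed rule, using Corollary \ref{C1}(3), to map $\psi_{j-1}\cdots\psi_1(Y_j)$ onto $X_j$ and to be supported in the union of these two sets. So $\psi$ maps each $Y_j$ onto $X_j$, and its restriction to $Y_j$ depends only on $Y_1,\ldots,Y_j$.

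Let $\Omega$ consist of $k$ uniformly random orderings $(P_{i,1},\ldots,P_{i,n})$ of $X$. Let $g_{i,j}$ be uniform in $\Gamma_j$ for $0\le i\le k$ and $1\le j\le L$. These choices are independent of each other and of $w$. Put $Y_{i,j}:=\{P_{i,s}\mid(j-1)m<s\le jm\}$ and
$$\alpha_i:=\psi(Y_{i,1},\ldots,Y_{i,L})^{-1},\qquad\beta_i:=\psi(w_iY_{i,1},\ldots,w_iY_{i,L}),$$
$$u_i:=\beta_iw_i\alpha_i,\qquad g_i:=\prod_jg_{i,j},\qquad W:=g_ku_kg_{k-1}\cdots g_1u_1g_0.$$
Then $W$ has the required form and preserves each $X_j$. Its restriction $W_j$ to $X_j$ is determined by $w$ and the $Y_{i,j'}$ and $g_{i,j'}$ with $j'\le j$. As $Lm\ge(1-\delta-\theta)n$, by the chain rule it is enough to prove for each $j$ that
\begin{equation}\label{EQ6}
\Ent(W_j\mid W_1,\ldots,W_{j-1})\ge(1-2.1\delta-o(1))\,m\ln n.
\end{equation}
We fix $j$ and write $g^-:=(g_{i,j'})_{i,\,j'<j}$ and $g^+:=(g_{i,j})_i$.

\smallskip
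{\bf Step 2: pinning.} For $0\le t\le rm$, let $G_t$ consist of $\Omega$, $g^-$, $W_1,\ldots,W_{j-1}$, and all values $w_i(P_{i,s})$ with $s>n-t$. Call $s$ {\it free} if $(j-1)m<s\le n-t$. There are at least $m+3\delta n/4$ free indices. Permuting the free indices in any of the orderings preserves the law of $(w,\Omega,g^-)$ and the information in $G_t$. Hence
$$h(t):=\sum_{i=1}^k\Ent\bigl(w_i(P_{i,s})\mid G_t\bigr)\in[0,k\ln n]$$
does not depend on the free index $s$. Choose $t\in\{0,m,\ldots,(r-1)m\}$ with $h(t)-h(t+m)\le\delta\ln n$. From now on $t$ is fixed and $G:=G_t$.

Let $V$ be the list of the $km$ values $w_i(P_{i,s})$ with $(j-1)m<s\le jm$. Given one entry of $V$, we can permute free indices so that the other entries become part of $G_{t+m}$ while the index of the given entry stays fixed. The chain rule thus gives
\begin{equation}\label{EQ7}
\Ent(V\mid G)\ge m\,h(t+m)\ge m\,h(t)-\delta m\ln n.
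\end{equation}

{\bf Step 3: most itineraries are improbable.} The matrices $\mu_i(P,Q):=\Pr[w_i(P)=Q\mid G]$ are doubly stochastic. Define the {\it level}
$$v_i(P):=\bigl\lfloor\min\bigl(-\ln\mu_i(P,w_i(P)),\ln n\bigr)\bigr\rfloor.$$
Given $G$ and $v_i(P)=v$, there are at most $e^{v+1}$ possibilities for $w_i(P)$. The {\it itinerary} of $x\in X_j$ is the sequence $x_0:=g_0x$, $x_i:=g_iu_ix_{i-1}$, which ends at $x_k=Wx$. Let $\mathbf v(x):=(v_i(\alpha_ix_{i-1}))_{i=1}^k$. Call a vector of levels {\it rich} if its sum is at least $3\ln n$. We claim that for each $x\in X_j$,
\begin{equation}\label{EQ8}
\Pr[\mathbf v(x)\text{ is not rich}]\le1.1\delta+o(1).
\end{equation}

Let $\mathcal E$ consist of $w$, $g^-$, and the terms of $\Omega$ with non-free indices. It determines $\mu_i$, $v_i$, and the set $F_i$ of the $P_{i,s}$ with $s$ free. Given $\mathcal E$, the sets $F_i$ are ordered uniformly and independently. Let $\bar v$ be the sum over $i$ of the averages of $v_i$ on $F_i$. Let $Z_i$ consist of the first $\lceil\gamma n\rceil$ terms of $F_i$, and let $\Lambda:=\sum_i\sum_{P\in Z_i}v_i(P)$. Then $\Ex[\Lambda\mid\mathcal E]=\lceil\gamma n\rceil\bar v$.

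For fixed $\Omega$ and $g^-$, the variable $G$ takes at most $n^{n+kt}\le n^{(1+\eps/4)n}$ values. So the event $\Lambda\le\frac\eps2n\ln n$ confines $(w_i|_{Z_i})_i$ to a set of size at most
$$n^{(1+\eps/4)n}\,(1+\ln n)^{kn}\,e^{kn}\,n^{\eps n/2}=n^{(1+3\eps/4+o(1))n}.$$
The $Z_i$ are uniform and independent, so by legibility this event has probability at most $\gamma+o(1)$. If $\bar v<(4/\delta)\ln n$, then its probability given $\mathcal E$ is at least $\frac12$ by Markov's inequality. Therefore $\Pr[\bar v<(4/\delta)\ln n]\le2\gamma+o(1)$.

Given $(w,\Omega,g^-)$, the points $x_0,\ldots,x_{k-1}$ are independent and uniform in $X_j$. So, given $\mathcal E$, the points $\alpha_ix_{i-1}$ are independent and uniform in the sets $F_i$. The sum of the entries of $\mathbf v(x)$ thus has conditional mean $\bar v$ and variance at most $\bar v\ln n$. When $\bar v\ge(4/\delta)\ln n$, Chebyshev's inequality shows that this sum is at least $\bar v/2\ge3\ln n$ with probability at least $1-\delta$. As $2\gamma\le\delta/10$, we get (\ref{EQ8}).

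\smallskip
{\bf Step 4: rich itineraries spread out.} For $x,y\in X_j$, let $M_i^v(x,y)$ be $\mu_i(\alpha_ix,\beta_i^{-1}y)$ if this number is at most $e^{-v}$, and $0$ otherwise. These matrices have row and column sums at most $1$, and they are independent of $g^+$. Let $\hat g_i$ be the matrix with $(x,y)$ entry $1$ if $g_ix=y$ and $0$ otherwise. For a vector of levels $\mathbf v=(v_1,\ldots,v_k)$ put
$$N_{\mathbf v}:=\hat g_0M_1^{v_1}\hat g_1\cdots M_k^{v_k}\hat g_k.$$
Let $\xi$ be a fixed non-negative row vector with sum at most $1$. A row of $M_i^v$ has squared Euclidean length at most $e^{-v}$, and the inner products of all pairs of rows add up to at most $m$. By $2$-transitivity,
$$\Ex\,|\xi\hat g_{i-1}M_i^v|_2^2\le e^{-v}|\xi|_2^2+\frac1{m-1},$$
where the average is over $g_{i-1,j}$. The same bound holds for $M_i^v\hat g_i$ acting on column vectors.

A rich vector splits into an initial and a final segment, each with sum at least $\ln n$. Write accordingly $N_{\mathbf v}=N'_{\mathbf v}N''_{\mathbf v}$. By iterating the last bound, each row of $N'_{\mathbf v}$ and each column of $N''_{\mathbf v}$ has expected squared length at most $\frac1n+\frac k{m-1}\le\frac{3k}m$. Let $a(x)$ be the sum of $|N'_{\mathbf v}(x,\cdot)|_2^2$, and $b(y)$ the sum of $|N''_{\mathbf v}(\cdot,y)|_2^2$, over all rich $\mathbf v$. There are at most $(1+\ln n)^k$ such vectors. By Jensen's inequality, $\ln(1+ma(x))$ and $\ln(1+mb(y))$ have expectation $O(\ln\ln n)$.

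We have $N_{\mathbf v}(x,y)\le\sqrt{a(x)b(y)}$ for rich $\mathbf v$, and $N_{\mathbf v}(x,y)\le1$ always. Using (\ref{EQ8}) and the fact that $W$ permutes $X_j$, we get
\begin{equation}\label{EQ9}
\sum_{x\in X_j}\Ex\ln\bigl(mN_{\mathbf v(x)}(x,Wx)\bigr)\le(1.1\delta+o(1))\,m\ln n.
\end{equation}

{\bf Step 5: comparison of entropies.} Let $A$ consist of all sets $w_iY_{i,j'}$ and all vectors $\mathbf v(x)$. Then $\Ent(A)=O(n\ln\ln n)$, and $(G,A)$ determines the $\alpha_i$, $\beta_i$, and $M_i^v$. Condition on $G$, $A$, $g^+$, and $W_j$. For $x\in X_j$ with $\mathbf v(x)=(v_1,\ldots,v_k)$, the numbers
$$\frac1{N_{\mathbf v(x)}(x,Wx)}\prod_{i=1}^kM_i^{v_i}(x_{i-1},g_i^{-1}x_i)$$
form a probability distribution on the sequences $(x_0,\ldots,x_k)$ with $x_0=g_0x$ and $x_k=Wx$. For the true itinerary, the $i$-th factor is $\mu_i(P,w_i(P))$ with $P=\alpha_ix_{i-1}$. This point $P$ runs through $Y_{i,j}$ as $x$ runs through $X_j$. Entropy is at most cross-entropy, so the family of all itineraries has conditional entropy at most
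$$m\,h(t)+\sum_{x\in X_j}\Ex\ln N_{\mathbf v(x)}(x,Wx).$$
Under our conditioning the itineraries determine $V$. Also, $g^+$ is independent of $(V,G)$. Hence (\ref{EQ9}) gives
$$\Ent(V\mid G)\le\Ent(W_j\mid G)+\Ent(A)+m\,h(t)-(1-1.1\delta-o(1))\,m\ln n.$$
As $G$ contains $W_1,\ldots,W_{j-1}$, comparison with (\ref{EQ7}) proves (\ref{EQ6}).
\end{proof}

\begin{theorem}\label{T3}
There is $\gamma\in(0,1)$, depending only on $\eps$, with the following property. If $w$ is $(\eps,\gamma)$-legible, then all but a fraction $e^{-q}$ of the elements of $\Perm(X)$ have the form (\ref{EQ5}), with $(w_1,\ldots,w_k)$ a possible value of $w$ and $\sum_i\|\tau_i\|\le\eps q$.
\end{theorem}

\begin{proof}
For $\sigma\in\Perm(X)$, let $\Delta(\sigma)$ be the least value of $\sum_i\|\tau_i\|$ over all ways of writing $\sigma$ as (\ref{EQ5}) with a possible value of $w$. Let $\delta$, $\gamma$, and $W$ be as in Proposition \ref{PR2}, with $\delta$ to be chosen. Thus $\Delta(W)=o(q)$. Put $\eta:=\sqrt\delta$ and $b:=\lceil q^{4\eta}\rceil$.

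Let $\mu$ be a probability distribution on $K^2$. Its {\it deficit} is
$$\partial(\mu):=\ln q^2-\Ent(\mu)=\sum_P\mu(P)\ln(q^2\mu(P)).$$
Each term is at least $-q^{-2}$. So the points with $\mu(P)>q^{2\eta-2}$ carry mass at most $(\partial(\mu)+1)/(\eta\ln q^2)$. The remaining part of $\mu$ has squared Euclidean length at most $q^{2\eta-2}$. Applying (\ref{EQ3}) to this part minus its mean, we get, for uniform $g\in\ASL_2(K)$,
\begin{equation}\label{EQ10}
\Ex\sum_{B\in\mathcal B_b}\Bigl|\mu(gB)-\frac{|B|}{q^2}\Bigr|\le q^{-\eta}+\frac{2(\partial(\mu)+1)}{\eta\ln q^2}.
\end{equation}

Reveal the values of $W$ on $X$ one at a time. The expected deficits of the successive conditional laws add up to $n\ln q^2-\Ent(W)\le(4\delta+o(1))n\ln q^2$. The same bound holds for a uniform $\sigma\in\Perm(X)$. For given $g$, couple $W$ and $\sigma$ step by step, each time maximizing the probability that the two new values lie in the same block of $g\mathcal B_b$. The probability that they do not is the total variation distance between the two conditional laws of the block. By (\ref{EQ10}), for some $g$ the expected number of failures is $O(\eta n)$. Corollary \ref{C1}(2) then gives $\Ex\|\sigma W^{-1}\|=O(\eta q)$, with an absolute constant. As $\Delta(\sigma)\le\Delta(W)+\|\sigma W^{-1}\|$, we can choose $\delta$ in terms of $\eps$ so that $\Ex\Delta(\sigma)\le\eps q/2$.

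Multiplying $\sigma$ by a transposition of $X$ changes $\Delta(\sigma)$ by at most $2C_0/q$. So the martingale obtained by revealing the values of $\sigma$ has at most $q^2$ increments, each bounded by $2C_0/q$. Azuma's inequality gives
$$\Pr[\Delta(\sigma)>\eps q]\le\exp\bigl(-\eps^2q^2/(32C_0^2)\bigr)\le e^{-q}.$$
This is the required bound.
\end{proof}

\section{Upper bounds for almost all permutations}\label{S6}

Fix $\eps\in(0,\frac14]$ and $\rho>0$. Take $\gamma$ from Theorem \ref{T3}, and $R$ with $(1-\gamma)^R\le\gamma\eps/4$. We use the stages of Section \ref{S4} for a box $S$ of size $s\ge\rho q$.

\begin{proposition}\label{PR3}
Let $k_1,k_2\ge0$ be integers, bounded independently of $q$, with
\begin{equation}\label{EQ11}
T\bigl(k_1s+k_2(q+s)\bigr)\ge(2+10\eps)sq.
\end{equation}
Let $k:=k_1+k_2$, and prescribe arbitrary row keys for the first $k_1$ of $k$ stages. Then all but a fraction $e^{-q}$ of the permutations of $S\times K$ have the form (\ref{EQ5}), where $w_1,\ldots,w_k$ are stages obeying the prescription and $\sum_i\|\tau_i\|\le\eps q$.
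\end{proposition}

\begin{proof}
Let $X:=S\times K$ and $n:=sq$. Choose the keys that are not prescribed uniformly and independently. By Lemma \ref{L4}(2), the number $M$ of these keys that belong to readable lines satisfies $MT\ge(1-\eps)(2+10\eps)n\ge(2+4\eps)n$.

Let $Z_1,\ldots,Z_k$ be uniform sets as in Definition \ref{D2}. The inverses of the $M$ keys have $MT$ values in all. For each value, the relevant $Z_i$ misses all its $R$ reading points with probability at most $(1-\gamma)^R$. So with probability at least $1-\gamma$, at most $\eps MT/4$ values are missed. In that case each value of $(w_i|_{Z_i})_i$ has probability at most
$$\frac{T^{\eps MT/4}}{(T!)^M}\le\exp\bigl(-MT((1-\eps/4)\ln T-1)\bigr)\le n^{-(1+\eps)n}.$$
Here we used $\ln T\sim\ln q\sim\frac12\ln n$ and $(1+2\eps)(1-\eps/4)>1+\eps$. So Theorem \ref{T3} applies.
\end{proof}

\begin{corollary}\label{C2}
For each $\eps>0$ and all large $q$, all but a fraction $2e^{-q}$ of the $\sigma\in\Alt(K^2)$ have $\lambda(\sigma)\le(2+\eps)q$.
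\end{corollary}

\begin{proof}
We may assume that $\eps\le\frac14$. Take $S=K$, $k_1=0$, and $k_2=\lceil(1+5\eps)q/T\rceil$. The permutations covered by Proposition \ref{PR3} have norm at most $k_2(2T+2)+\eps q\le(2+14\eps)q$. Now use (\ref{EQ2}) and rescale $\eps$.
\end{proof}

\section{Upper bounds for all permutations and all fields}\label{S7}

We cut the plane into vertical strips. Once the row keys of a stage have been chosen for one strip, the strips treated later can use that stage, with column keys of their own, at no extra cost.

\begin{theorem}\label{T4}
Each $\sigma\in\Perm(K^2)$ has $\|\sigma\|\le\bigl(4(1-e^{-1})+o(1)\bigr)q$.
\end{theorem}

\begin{proof}
By passing to subsequences we may assume that $p$ is constant or tends to infinity. Fix a large integer $J$, which we take to be a power of $p$ in the first case. There is a box $S$ of size $s\le q/J^2$, with $s\sim q/J^2$, that has $J^2$ disjoint translates. We call the corresponding translates of $S\times K$ {\it strips} and identify each of them with $S\times K$. They cover all but $o(q^2)$ points. By Corollary \ref{C1}(3), at a cost of $o(q)$ we may assume that $\sigma$ preserves each strip and fixes all other points.

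Divide the strips into groups $0,\ldots,J-1$ of $J$ strips each. Fix $\eps\in(0,\frac14]$ and put
$$a:=2+10\eps,\qquad\kappa_j:=\Bigl\lceil\frac{aq}{J^2T}\Bigl(1-\frac1J\Bigr)^j\Bigr\rceil.$$
We form one sequence of time slots in which each strip of group $j$ {\it owns} $\kappa_j$ slots, earlier groups coming first. A strip of group $j$ performs a stage in each slot owned by an earlier group and in each of its own slots. In the other slots it is left fixed. All stages performed in one slot have the same row keys, chosen by the owner. For a strip of group $j$ the numbers $k_1:=J\sum_{i<j}\kappa_i$ and $k_2:=\kappa_j$ satisfy
$$Tk_1s\ge a\bigl(1-(1-1/J)^j\bigr)sq,\qquad Tk_2q\ge a(1-1/J)^jsq.$$
So (\ref{EQ11}) holds.

We treat the groups in order. When we reach group $j$, the row keys of all earlier groups are known. Let $\mathcal G_j\subset\Perm(S\times K)$ be the set covered by Proposition \ref{PR3} with these keys prescribed. Let $\sigma_1,\ldots,\sigma_J$ be the restrictions of $\sigma$ to the strips of the group. As $(J+1)e^{-q}<1$, some $\omega_j\in\mathcal G_0$ satisfies $\omega_j^{-1}\sigma_i\in\mathcal G_j$ for all $i$. We choose a representation (\ref{EQ5}) of each $\omega_j^{-1}\sigma_i$. This fixes the row keys of the slots owned by group $j$.

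After the last slot we apply $\omega_j$ to all strips of group $j$, for $j=0,\ldots,J-1$ in turn. For each $j$ this takes only $\kappa_0$ further slots, because we use the same representation of $\omega_j$ on all $J$ strips. The resulting permutation is $\sigma$.

By Lemma \ref{L4}(1) each slot costs $2T+2$ shears. The factors $\tau_i$ of the $2J^2$ representations are inserted between the slots, and their norms add up to at most $2J^2\eps q$. Using $T\le\eps q$ we obtain
$$\|\sigma\|\le2a\Bigl(1-\Bigl(1-\frac1J\Bigr)^J+\frac1J\Bigr)q+6J^2\eps q+o(q).$$
We let $\eps\to0$ and then $J\to\infty$.
\end{proof}

\section{Upper bounds for $\nu\to\infty$ via additive polynomials}\label{S8}

For large $\nu$, an additive polynomial of degree $q^{o(1)}$ lets us work in many smaller planes at once. We arrange for every permutation needed in these planes to be uniformly distributed, so that Corollary \ref{C2} applies.

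\begin{theorem}\label{T5}
If $\nu\to\infty$, then $\log_q\pi^{\Sp}_{2,m}(K)\le2m/q+o(q)$ uniformly for $1\le m\le q^2-2$.
\end{theorem}

\begin{proof}
Let $L:=p^{\lceil\log_2\nu\rceil}$ and $q':=q/L$. Then $L\to\infty$ and $L=q^{o(1)}$. Let $F=\{\eta_1,\ldots,\eta_L\}$ be an additive subgroup of $K$. The polynomial $\varphi(y):=\prod_b(y-\eta_b)$ is additive, with kernel $F$ and with image $U$ of order $q'$. Let $U'$ be a complement of $F$, and let $\xi_1,\ldots,\xi_L$ represent $K/U$. The plane is partitioned into the {\it cells}
$$C_{a,b}:=(\xi_a+U)\times(\eta_b+U'),\qquad1\le a,b\le L.$$
We read the index $a$ modulo $L$. We identify each cell with $U^2\cong\mathbb F_{q'}^2$ by $(\xi_a+u,\eta_b+y)\mapsto(u,u+\varphi(y))$.

For $f:K\to U'$, the permutations $\vs_f$ and $\hs_\varphi^{-1}\vs_f\hs_\varphi$ act on $C_{a,b}$ by
$$(u,v)\mapsto\bigl(u,v+\varphi(f(\xi_a+u))\bigr)\quad\text{and}\quad(u,v)\mapsto\bigl(u-\varphi(f(\xi_a+v)),v\bigr).$$
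These are arbitrary shears of $U^2$, and they can be chosen independently for different $a$. The two permutations are induced by automorphisms of degrees at most $q$ and $qL^2$. Now let $\gamma_1,\ldots,\gamma_L\in\Alt(U^2)$ be products of at most $t$ shears. It follows that the permutation acting by $\gamma_a$ on $C_{a,b}$ for all $a,b$ is induced by an automorphism of Jacobian determinant $1$ and degree at most $(qL)^{t+2}$. We fix $\eps>0$ and take $t:=\lceil(2+\eps)q'\rceil$.

Let $(P_i)$ and $(Q_i)$ be $m$-tuples of distinct points, and let $\sigma$ be a permutation with $\sigma(P_i)=Q_i$. Put $r:=\lceil mL/q^2\rceil\le L$. Cover the $P_i$ by disjoint sets $Y_{a,b}$ of size $q'^2$, with $1\le a\le L$ and $1\le b\le r$. Corollary \ref{C1}(3) gives $\alpha,\beta$ of norm $o(q)$ with $\alpha(Y_{a,b})=C_{a,b}$ and $\beta(C_{a+1,b})=\sigma(Y_{a,b})$. Then $\beta^{-1}\sigma\alpha^{-1}$ maps $C_{a,b}$ onto $C_{a+1,b}$ by a permutation of $U^2$. After changing this permutation at two points if necessary, we get $\sigma_{a,b}\in\Alt(U^2)$.

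Let $\zeta_b$ translate $C_{a,b}$ onto $C_{a+1,b}$ by $(\xi_{a+1}-\xi_a,0)$ for all $a$, and fix all other points. It respects the identifications with $U^2$. By Corollary \ref{C1}(1), $\sum_b\|\zeta_b\|=o(q)$. Given $\gamma_{a,s}\in\Alt(U^2)$ for $0\le s\le r$, let $\Theta_s$ act by $\gamma_{a,s}$ on every $C_{a,b}$, and put
$$\Pi:=\Theta_r\zeta_r\Theta_{r-1}\cdots\Theta_1\zeta_1\Theta_0.$$
For $b\le r$, the permutation $\Pi$ maps $C_{a,b}$ onto $C_{a+1,b}$ by $\sigma_{a,b}$ if and only if
\begin{equation}\label{EQ12}
(\gamma_{a+1,r}\cdots\gamma_{a+1,b})(\gamma_{a,b-1}\cdots\gamma_{a,0})=\sigma_{a,b}.
\end{equation}
For fixed $a$, these $r$ equations define a bijection from the tuples $(\gamma_{a,0},\ldots,\gamma_{a,r-1})$ to the tuples $(\gamma_{a+1,1},\ldots,\gamma_{a+1,r})$, as one sees by passing to partial products.

Choose $\gamma_{1,0},\ldots,\gamma_{1,r}$ and $\gamma_{2,0},\ldots,\gamma_{L,0}$ uniformly and independently, and solve (\ref{EQ12}) for $a=1,\ldots,L-1$ in turn. By induction on $a$, each tuple $(\gamma_{a,0},\ldots,\gamma_{a,r})$ is uniformly distributed. As $2L(r+1)e^{-q'}<1$, Corollary \ref{C2} for $\mathbb F_{q'}$ gives a choice in which every $\gamma_{a,s}$ is a product of at most $t$ shears.

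For this choice, $\beta\Pi\alpha$ sends $P_i$ to $Q_i$ with at most $q^2/L+2L^2=o(q^2)$ exceptions. Replace $\alpha$, $\beta$, and the $\zeta_b$ by the products of shears that attain their norms. This uses $o(q)$ shears and creates $o(q^2)$ further exceptions. As $m\le q^2-2$, all exceptions can be corrected by one even permutation that moves $o(q^2)$ points, hence by $o(q)$ shears (Lemma \ref{L2}). Since $(r+1)q'\le m/q+2q/L$, we conclude that
$$\log_q\pi^{\Sp}_{2,m}(K)\le(r+1)(t+2)\log_q(qL)+o(q)\le(2+\eps)m/q+o(q).$$
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Lower bounds and proofs of the main results}\label{S9}

For completeness we prove a weak form of the count in \cite{BGV}, Sect.\ 27.

\begin{lemma}\label{L5}
For large $q$ and all $D\ge1$, the automorphisms of degree at most $D$ induce at most $3q^6D^{q+6}$ permutations of $K^2$.
\end{lemma}

\begin{proof}
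Each automorphism $a$ is a product $a_1\cdots a_jc$, where $c$ is affine, $a_i$ is a linear conjugate of some $(x,y+f_i(x))$ with $d_i:=\deg f_i\ge2$, and $\ell(a)=\prod_id_i$. See \cite{vdK} and \cite{FM}, Thm.\ 2.1, and see \cite{BGV}, Sect.\ 10 for this formulation over any field.

As there are $q+1$ directions, the factors of degree $d$ induce at most $(q+1)q^{\min(d+1,q)}\le d^{q+4}$ permutations. The inequality is clear for $d\ge q$. For $2\le d\le q$ it holds because $(q+4)\ln d-(d+3)\ln q$ is concave in $d$ and positive at both ends. There are at most $q^6$ choices for $c$. Finally, the sum of $\prod_id_i^{-2}$ over all finite sequences of integers $d_i\ge2$ is $(2-\pi^2/6)^{-1}<3$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
There are at least $(q^2/e)^m$ tuples of $m$ distinct points. By Lemma \ref{L5},
$$(q+6)\ln\pi_{2,m}(K)\ge m(2\ln q-1)-\ln(3q^6).$$
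This gives the lower bounds in parts (1) and (2). The upper bounds follow from Theorem \ref{T5}, and from Theorem \ref{T4} together with (\ref{EQ2}). By Lemma \ref{L5}, only $o((q^2)!)$ permutations have $\ell_{2,K}(\sigma)\le q^{(2-\eps)q}$. With Corollary \ref{C2} this proves part (3).

\subsection{Proof of Theorem \ref{T2}}
The lower bound follows from Lemma \ref{L5}, as $K^2$ has at least $2^{q^2}/(q^2+1)$ subsets with $\lfloor q^2/2\rfloor$ elements. For the upper bound, let $Y,Z\subset K^2$ have the same size. Corollary \ref{C1}(3) with $L=2$ gives $\sigma$ with $\sigma(Y)=Z$ and $\|\sigma\|=O(q\ln\ln q/\ln q)$. We make $\sigma$ even by a transposition inside $Z$ or inside its complement, and apply (\ref{EQ2}).

\section{Open problems and questions}\label{S10}

\subsection{On bounded $\nu$}
The loss in Theorem \ref{T4} arises because a strip is left fixed in the slots owned by later groups. Section \ref{S8} avoids this loss by using additive subgroups, which prime fields lack.

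\smallskip\noindent
{\bf Question.} Is every even permutation of $\mathbb F_p^2$ a product of $(2+o(1))p$ shears?

\subsection{On unordered subsets}
The bounds of Theorem \ref{T2} differ by a factor of order $\ln\ln q$.

\smallskip\noindent
{\bf Question.} Is $\ln\upsilon_{2,\lfloor q^2/2\rfloor}(K)$ asymptotic to $q\ln2$?

\end{document}
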